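\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gc}{\overline{G}}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lam}{\lambda}

\begin{document}
\title{Dense graphs with two distinct eigenvalues:\\ Liberation at second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix whose off-diagonal pattern is the graph $G$. Barrett, Fallat, Furst, Nasserasr, Rooney, and Tait conjectured that $q(G)=2$ whenever $G$ has $n$ vertices and at most $n-3$ nonedges. We prove this conjecture. The proof extends the Matrix Liberation Lemma of Barrett et al.\ to second order, so that it applies to diagonal matrices with repeated entries. The same tool handles quadratically many nonedges. We show that $q(G)=2$ when each vertex has at most $n/40$ nonneighbors, and that with high probability the random graph $G(n,p)$ realizes every spectrum whose multiplicities are at most $(p-\epsilon)n$. In particular, $q(G(n,p))=2$ with high probability for $p>1/2$, and almost every graph has $q(G)\le 3$. All of the matrices have the Strong Spectral Property, and for such matrices the threshold $p=1/2$ is best possible.
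\end{abstract}

\section{Introduction}

The \emph{inverse eigenvalue problem of a graph (IEPG)} asks which spectra occur among the real symmetric matrices whose nonzero off-diagonal entries lie exactly on the edges of a given graph $G$. For a path this is the classical inverse problem for Jacobi matrices. Few other families have been settled completely, and much of the literature studies parameters that record part of the answer. One of these is $q(G)$, the minimum number of distinct eigenvalues \cite{AACFMN}. For a graph with an edge, $q(G)=2$ means that $G$ is the pattern of a symmetric orthogonal matrix, or equivalently of the Gram matrix of a tight frame. No characterization of these graphs is known.

At the sparse end, a connected graph of order $n$ with $q(G)=2$ has at least $2n-4$ edges \cite{sparse}. At the dense end, the known results mostly require special structure, such as being a join \cite{MS,LOS22} or the complement of a tree \cite{LOS19}. Barrett, Fallat, Furst, Nasserasr, Rooney, and Tait \cite{BFFNRT} asked how many arbitrary edges can be removed from $K_n$ while keeping $q=2$. They proved that $\lfloor n/2\rfloor-1$ edges can be removed and conjectured that $n-3$ can, which would be best possible. They confirmed the conjecture when the removed edges form a bipartite graph and in some further cases.

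Our approach comes from the work of Barrett, Butler, Fallat, Hall, Hogben, Lin, Shader, and Young \cite{minors} on the Strong Spectral Property (SSP), which was introduced in \cite{genSAP}. Their Matrix Liberation Lemma \cite[Lemma 7.3]{minors} starts with a sparse matrix that need not have the SSP and moves it along the isospectral manifold. If the entries that must stay zero have independent differentials, the result is a denser matrix that has the SSP; see \cite{LinOS23} for later developments. The simplest starting point is a diagonal matrix. There, however, an entry joining two equal diagonal values has differential zero, and the lemma cannot be used. The Quadratic Liberation Lemma (Lemma \ref{QLL}) replaces each such differential by the quadratic term of the entry. This reduces the IEPG to finding a nondegenerate zero of an explicit system of quadrics.

In Section \ref{sedges} we solve this system for graphs with at most $n-3$ nonedges, and so prove the conjecture of \cite{BFFNRT} (Theorem \ref{thmedges}). The vectors used there are chosen one at a time, as in the orthogonal representations of Lov\'asz, Saks, and Schrijver \cite{LSS}. The independence condition that we maintain is Hall's upper-zero genericity \cite{Hall}.

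With more nonedges we use a second device from \cite[Section 6]{minors}: one very large entry makes the relevant Jacobian nearly block triangular. The Pivot Lemma (Lemma \ref{pivotlem}) turns this into a combinatorial rule that cancels nonedges against edges. The rule resembles the forcing rules for the SSP in \cite{LinOS20}, but it produces a matrix rather than certifying a given one. In Section \ref{sdegree} we apply it greedily. If $\Gc$ has maximum degree $\Delta$ with $1\le\Delta\le n/60$, then $G$ realizes every spectrum whose multiplicities are at most $n-20\Delta$, and $\Delta\le n/40$ already gives $q(G)=2$ (Corollary \ref{cordegree}).

Section \ref{srandom} treats the random graph $G(n,p)$ with $p$ fixed. Its maximum multiplicity was studied in \cite{HHMS}. For $q$, the best earlier bound we know of is $O(n/\log n)$, which follows from $q(G)\le 2\chi(\Gc)$ \cite{genSAP}. We obtain $q\le\lfloor 1/p\rfloor+1$ (Corollary \ref{corrandom}). Unless $1/p$ is an integer, this is the exact minimum over matrices with the SSP.

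The next section contains the definitions. The two general lemmas are proved in Section \ref{stools}, which does not depend on Sections \ref{sedges}--\ref{srandom}.

\section{Terminology and background}\label{sterm}

Graphs are simple, with vertex set $V=\{1,\dots,n\}$. The complement of $G$ is $\Gc$, and its edges are the \emph{nonedges} of $G$. We write $\Delta(H)$ for the maximum degree of a graph $H$. The set $\mptn(G)$ consists of the real symmetric matrices $A$ such that, for $u\ne v$, $A_{uv}\ne0$ exactly when $uv\in E(G)$.

A symmetric matrix $A$ has the \emph{SSP} if $X=O$ is the only symmetric matrix with $A\circ X=O$, $I\circ X=O$, and $AX=XA$. We say that $G$ \emph{realizes} a multiset $\Lambda$ \emph{with the SSP} if some $A\in\mptn(G)$ with the SSP has spectrum $\Lambda$. We use the following known facts.

\begin{thm}[{\cite{genSAP}, \cite[Remark 6.2]{minors}}]\label{criterion}
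A matrix $A\in\mptn(G)$ has the SSP if and only if the linear map $K\mapsto\big((AK-KA)_{uv}\big)_{uv\in E(\Gc)}$, defined on skew-symmetric matrices, is onto.
\end{thm}

\begin{thm}[{\cite[Corollary 29(b)]{genSAP}}]\label{edgebound}
If $A\in\mptn(G)$ has the SSP and its eigenvalues have multiplicities $m_1,\dots,m_k$, then $|E(G)|\ge\sum_i\binom{m_i}{2}$.
\end{thm}

\begin{lem}[\cite{AACFMN}]\label{unique}
If two nonadjacent vertices of $G$ have exactly one common neighbor, then $q(G)\ge3$.
\end{lem}

\begin{defn}
Fix a partition of $V$ into \emph{classes}. A \emph{position} $(\cA,\cE)$ consists of a set $\cA$ of pairs of vertices from different classes, called \emph{links}, and a set $\cE$ of pairs of vertices from the same class, called \emph{constraints}. In the \emph{initial position} of $G$, the links are the edges between classes and the constraints are the nonedges inside classes.
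\end{defn}

\begin{defn}\label{defsolv}
Suppose that the classes are the level sets of a function $\lam:V\to\R$. For $C\in\R^{\cA}$ and distinct $u,v$ in the same class, put
\begin{equation}\label{quadric}
f_{uv}(C)=\sum_{x}\frac{C_{ux}C_{vx}}{\lam_x-\lam_u},
\end{equation}
where $x$ ranges over the vertices linked to both $u$ and $v$. The position is \emph{solvable} if there is a $C$ such that
\begin{enumerate}
\item[(S1)] no coordinate of $C$ is zero;
\item[(S2)] $f_{uv}(C)=0$ if and only if $uv\in\cE$;
\item[(S3)] the gradients of the $f_{uv}$ with $uv\in\cE$ are linearly independent at $C$.
\end{enumerate}
\end{defn}

The Quadratic Liberation Lemma states that if the initial position is solvable, then $G$ realizes the multiset $\{\lam_v\}$ with the SSP.

\begin{defn}\label{defpivot}
The \emph{pivot} at a link $wx$ changes a position as follows. For every $v$ with $wv\in\cE$ and $vx\in\cA$, both of these pairs are deleted. For every $v$ with $xv\in\cE$ and $vw\in\cA$, both of these pairs are deleted. The link $wx$ itself remains.

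A position is \emph{final} if it has no constraints and any two vertices of the same class are linked to a common vertex. A partition is \emph{winning} for $G$ if some sequence of pivots turns the initial position into a final one.
\end{defn}

Theorem \ref{winning} states that if a partition is winning, then $G$ realizes $\{\lam_v\}$ with the SSP for every $\lam$ that never takes the same value in two different classes.

\begin{ex}
Let $G=K_4-12$, with classes $\{1,2\}$ and $\{3,4\}$. The pivot at $13$ deletes the constraint $12$ and the link $23$. The links $13$, $14$, and $24$ remain, and the position is final. So $G$ realizes two double eigenvalues with the SSP.
\end{ex}

\section{Graphs with at most $n-3$ nonedges}\label{sedges}

When there are two classes and one of them is a clique, solvability is a question about orthogonal vectors. Given an ordering of $V$, let $B(x)$ be the set of vertices that precede $x$ and are not adjacent to $x$ in $G$.

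\begin{lem}\label{vectors}
Let $K$ be a clique of $G$ with $\emptyset\ne K\ne V$, and order $V$ so that $K$ comes first. Suppose there are vectors $\by_v\in\R^K$ for $v\in V$, with $\by_r=\be_r$ for $r\in K$, such that
\begin{enumerate}
\item[(i)] for $x\notin K$ and $u$ preceding $x$, $\by_u\perp\by_x$ if and only if $u\in B(x)$;
\item[(ii)] for $x\notin K$, the vectors $\by_u$ with $u\in B(x)$ are linearly independent;
\item[(iii)] any two vertices of $K$ have a common neighbor outside $K$.
\end{enumerate}
Then $G$ realizes, with the SSP, two eigenvalues of multiplicities $|K|$ and $n-|K|$.
\end{lem}

\begin{proof}
Let $\lam$ be $0$ on $K$ and $1$ elsewhere. By (i), $\by_x(r)\ne0$ exactly when $xr$ is a link. Put $C_{xr}=\by_x(r)$. Then (S1) holds, and
\[
f_{ux}(C)=-\langle \by_u,\by_x\rangle\quad(u,x\notin K),\qquad
f_{rr'}(C)=\sum_{x\notin K}\by_x(r)\by_x(r')\quad(r,r'\in K).
\]
By (iii), each sum on the right has a nonzero term. Multiplying the vectors $\by_x$, $x\notin K$, by generic nonzero scalars makes all of these sums nonzero and preserves (i) and (ii). Since $K$ contains no constraints, (S2) holds.

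Suppose that a nontrivial combination $\sum\alpha_{uv}\nabla f_{uv}$ over the constraints vanishes at $C$. Let $x$ be the last vertex that lies in a constraint with a nonzero coefficient. The partial derivatives with respect to the links at $x$ show that $\sum_{u\in B(x)\setminus K}\alpha_{ux}\by_u$ vanishes on the coordinates in $K\setminus B(x)$. This vector is therefore a combination of the $\be_r$ with $r\in B(x)\cap K$, contrary to (ii). So (S3) holds, and Lemma \ref{QLL} applies.
\end{proof}

\begin{thm}\label{thmedges}
If $G$ has order $n$ and at most $n-3$ nonedges, then some matrix in $\mptn(G)$ has the SSP and exactly two distinct eigenvalues. In particular, $q(G)=2$.
\end{thm}

\begin{proof}
Let $H=\Gc$ have $c$ components, so that $c\ge n-|E(H)|\ge3$. From each component choose a vertex whose degree in $H$ is smallest in that component. The chosen vertices form a clique $K$ of $G$ with $|K|=c$.

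\smallskip
\underline{Case A: $K$ satisfies (iii).} Order $V$ with $K$ first, in such a way that every $x\notin K$ is preceded by one of its neighbors in $H$. Put $d_x=|B(x)|\ge1$. Every edge of $H$ is counted at its later end, so
\[
\sum_{x\notin K}(d_x-1)=|E(H)|-(n-c)\le c-3 .
\]
Hence $d_x<c$, and $d_x+d_z<c$ for all distinct $x,z\notin K$.

We choose the vectors in order, maintaining (i), (ii), and the following condition for $z\notin K$:
\begin{equation}\label{star}
\text{$\by_z$ is not in the span of fewer than $c-d_z$ earlier vectors.}
\end{equation}
Suppose the vectors preceding $x$ have been chosen, and let $X$ be a set of at most $d_x+1$ vertices preceding $x$. The members of $X\cap K$ come first and have independent vectors. Every other $z\in X$ has at most $d_x<c-d_z$ predecessors in $X$. By \eqref{star}, the vectors indexed by $X$ are independent.

Taking $X=B(x)$ gives (ii), and shows that $W=\{\by_u:u\in B(x)\}^\perp$ has dimension $c-d_x\geq 1$. Taking $X=B(x)\cup\{u\}$ shows that $W\cap\by_u^\perp\ne W$ for each earlier $u\notin B(x)$. The span of fewer than $c-d_x$ vectors also meets $W$ in a proper subspace. Any $\by_x\in W$ outside these finitely many proper subspaces satisfies (i) and \eqref{star}. Thus Lemma \ref{vectors} applies.

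\smallskip
\underline{Case B: some $r,r'\in K$ have no common neighbor in $G$ outside $K$.} Every vertex outside $K$ is then adjacent in $H$ to $r$ or to $r'$. So the other $c-2$ components of $H$ are single vertices, and each of $r,r'$ is adjacent in $H$ to the rest of its own component. Since $r$ and $r'$ have smallest degree, their components are complete. Call the vertex sets of these components $S$ and $T$, with $r\in S$ and $s=|S|\ge t=|T|\geq 1$. Then
\[
n\ge 3+\binom s2+\binom t2\ge 3+(2s-3)+(t-1)=2s+t-1 .
\]
Replace $K$ by $K'=K\setminus\{r'\}$. Its size is $a=c-1=n-s-t+1$, so $a\ge s\geq t$ and $a\ge2$.

Assign to $S\setminus\{r\}$ a uniformly random orthonormal family in $\be_r^\perp\subset\R^{K'}$. Independently, assign to $T$ a uniformly random orthonormal family in $\R^{K'}$. With probability one, two vectors that are not both indexed by $K'$ are orthogonal only if both are indexed by $S$ or both by $T$. This is (i), for any ordering with $K'$ first. Condition (ii) holds because orthonormal vectors are independent. Condition (iii) holds because $r'$ is adjacent in $G$ to all of $K'$. So Lemma \ref{vectors} applies to $K'$.

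\smallskip
Finally, $G$ has an edge, so $q(G)\ne1$.
\end{proof}

\begin{rem}
The bound $n-3$ is best possible for every $n\ge3$. The graph obtained by attaching a pendant vertex to $K_{n-1}$ has $n-2$ nonedges, and $q\ge3$ by Lemma \ref{unique}.
\end{rem}

\section{Graphs of large minimum degree}\label{sdegree}

A pivot uses up one link for each constraint that it removes. To reach a final position, we must make sure that no vertex loses too many links.

\subsection{Greedy pivots}

In a given position, let $h(v)$ be the number of constraints containing $v$. For a link $wx$, put
\[
r(w,x)=|\{v: wv\in\cE,\ vx\in\cA\}| .
\]
The pivot at $wx$ removes $r(w,x)$ constraints at $w$ and $r(w,x)$ links at $x$. It also removes $r(x,w)$ constraints at $x$ and $r(x,w)$ links at $w$.

Fix $\gamma\in(0,1]$ and a number $L(x)\ge0$ for each vertex $x$. Every vertex carries a \emph{load}, initially zero, and $x$ is \emph{overloaded} if its load exceeds $L(x)$. A \emph{greedy step} is a pivot at a link $wx$ such that
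\[
h(w)=\max_v h(v)\ge1,\qquad x\text{ is not overloaded},\qquad r(w,x)\ge\gamma h(w).
\]
We call $x$ the \emph{partner} in this step and add $r(w,x)$ to its load. Each greedy step removes at least one constraint. Each unit of load on $x$ corresponds to a different removed constraint, which lay outside the class of $x$.

\begin{lem}\label{loss}
Suppose that each vertex $v$ starts in $h_0(v)\le h$ constraints. During any sequence of greedy steps, $v$ loses at most $h_0(v)/\gamma+L(v)+h$ links.
\end{lem}

\begin{proof}
Consider a greedy step at $wx$. A vertex other than $w$ and $x$ loses as many constraints as links. The vertex $w$ loses $r(w,x)$ constraints, and the number of links it loses is
\[
r(x,w)\le h(x)\le h(w)\le r(w,x)/\gamma .
\]
So in the steps where $v$ is not the partner, it loses at most $h_0(v)/\gamma$ links in total. In the remaining steps, its total loss equals its load. The load was at most $L(v)$ before the last such step, and that step added at most $h$.
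\end{proof}

\subsection{Few nonneighbors at each vertex}

\begin{thm}\label{thmdegree}
Let $G$ have order $n$ and put $\Delta=\Delta(\Gc)$. Let $\Lambda$ be a multiset of $n$ real numbers that is the union of two nonempty parts with no value in common, each of size at least $20\Delta$. Then $G$ realizes $\Lambda$ with the SSP.
\end{thm}

\begin{proof}
Split $V$ arbitrarily into classes $V_1,V_2$ whose sizes $n_1,n_2$ are those of the two parts. By Theorem \ref{winning}, it suffices to show that this partition is winning. Let $N(v)$ be the size of the class that does not contain $v$. Take $\gamma=1/2$ and $L(v)=N(v)/10$.

Initially $v$ is linked to all but at most $\Delta-h_0(v)$ vertices of the other class. By Lemma \ref{loss}, after any sequence of greedy steps the number of vertices of the other class not linked to $v$ is at most
\begin{equation}\label{quarter}
\Delta-h_0(v)+2h_0(v)+\frac{N(v)}{10}+\Delta\le 3\Delta+\frac{N(v)}{10}\le\frac{N(v)}4 .
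\end{equation}

Suppose that a constraint remains, and let $w$ maximize $h(w)$; say $w\in V_1$. The total load on $V_2$ is at most $n_1\Delta/2$, so at most $5\Delta\le n_2/4$ vertices of $V_2$ are overloaded. Let $X$ be the set of vertices that are linked to $w$ and not overloaded. By \eqref{quarter}, $|X|\ge n_2/2$, and every $v\in V_1$ is linked to at least $|X|-n_2/4\ge|X|/2$ members of $X$. Averaging gives an $x\in X$ with $r(w,x)\ge h(w)/2$, so a greedy step is available.

Greedy steps therefore remove all of the constraints, and the resulting position is final by \eqref{quarter}.
\end{proof}

\begin{cor}\label{cordegree}
Let $G$ have order $n\ge2$ and put $\Delta=\Delta(\Gc)$.
\begin{enumerate}
\item If $\Delta\le n/40$, then $q(G)=2$.
\item If $1\le\Delta\le n/60$, then $G$ realizes with the SSP every multiset of $n$ real numbers whose multiplicities are at most $n-20\Delta$.
\end{enumerate}
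\end{cor}

\begin{proof}
For the first statement, use the multiplicities $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. For the second, if some value has multiplicity at least $20\Delta$, let its copies form one part. Otherwise collect values, with all their copies, until the total first reaches $20\Delta$. The total is then below $40\Delta$, which leaves at least $20\Delta$ elements for the other part.
\end{proof}

\begin{rem}
Both statements are sharp up to the constants. Two equal cliques sharing one vertex have $\Delta=(n-1)/2$, and $q\ge3$ by Lemma \ref{unique}. If $G$ has no isolated vertex and $\Gc$ contains $K_{\Delta+1}$, then for $A\in\mptn(G)$ the matrix $A-\lam_{\min}(A)I$ is the Gram matrix of nonzero vectors, $\Delta+1$ of which are pairwise orthogonal. So $\lam_{\min}(A)$ has multiplicity less than $n-\Delta$. We do not know whether $1/40$ can be replaced by $1/2-o(1)$.
\end{rem}

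\subsection{Many common neighbors}

The next result allows any number of classes and a low density of links.

\begin{prop}\label{finish}
Consider a position in which each vertex lies in at most $h$ constraints and any two vertices of the same class are linked to at least $s$ common vertices, where $0<s\le n$. If $s^2\ge40nh$, then some sequence of pivots leads to a final position.
\end{prop}

\begin{proof}
Take $\gamma=s/(4n)$ and $L(v)=s/8$. By Lemma \ref{loss}, greedy steps cost each vertex at most
\[
\frac{4nh}{s}+\frac s8+h\le \frac{5nh}{s}+\frac s8\le \frac s4
\]
links. So two vertices of the same class always remain linked to at least $s/2$ common vertices. The total load is at most $nh/2$, so at most $4nh/s\le s/4$ vertices are overloaded.

Suppose that a constraint remains, and let $w$ maximize $h(w)$. Each constraint $wv$ is counted in $r(w,x)$ for at least $s/4$ vertices $x$ that are linked to $w$ and not overloaded. One such $x$ therefore has $r(w,x)\ge sh(w)/(4n)$. Thus greedy steps are available until no constraints remain, and the position reached is final.
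\end{proof}

\begin{cor}
If any two vertices of $G$ have at least $s$ common neighbors, then $G$ realizes with the SSP every multiset of $n$ real numbers whose multiplicities are at most $s^2/(160n)$. In particular, minimum degree at least $(1/2+\epsilon)n$ implies $q(G)=O(\epsilon^{-2})$.
\end{cor}

\begin{proof}
Take classes whose sizes are the multiplicities. Each class has at most $s^2/(160n)\le s/2$ vertices, so Proposition \ref{finish} applies with $s/2$ in place of $s$. Now use Theorem \ref{winning}. For the last statement take $s=2\epsilon n$.
\end{proof}

\section{Random graphs}\label{srandom}

An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. We use the inequalities of Harris, Hoeffding, and Janson; see \cite{JLR}.

\begin{thm}\label{thmrandom}
Fix $0<\epsilon<p<1$. With high probability, $G(n,p)$ realizes with the SSP every multiset of $n$ real numbers whose multiplicities are at most $(p-\epsilon)n$.
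\end{thm}

We cover most vertices by cliques of bounded size and perform a fixed sequence of pivots inside each clique. This removes nearly all constraints, and Proposition \ref{finish} removes the rest. The effect of the fixed pivots is computed by a recursion of the kind known in coding theory as density evolution \cite{RU}.

\begin{proof}
\underline{Step 1: Constants.} Put $p'=p-\epsilon/2$, fix an integer $Q\ge8/\epsilon$, and define
\[
g=p'\prod_{\tau=0}^\infty\max\{p',\,1-(1-1/Q)^\tau\}^Q>0,\qquad \sigma=\frac{(1-p)g^2}{4}.
\]
Choose $T$ so large that $\eta=(1-1/Q)^T$ satisfies
\begin{equation}\label{eta}
4(TQ+1)\eta\le\sigma\qquad\text{and}\qquad 80\eta\le\sigma^2 .
\end{equation}

Consider the multigraph on $Q$ vertices with $T$ edges between each pair. Its fundamental group is free, hence residually finite, so it has a finite covering graph $\Gamma$ of girth greater than $2T\binom Q2+2$. The vertices of $\Gamma$ fall into $Q$ fibers of a common size $b$, which we call \emph{slots}. Its edges fall into $T\binom Q2$ perfect matchings between pairs of slots, which we call \emph{rounds}. Order the rounds as $T$ consecutive \emph{sweeps}, each containing one round for every pair of slots.

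\smallskip
\underline{Step 2: Blocks and classes.} We may assume that $G=G(n,p)$ contains the union of independent random graphs $G_1=G(n,\epsilon/2)$ and $G_2=G(n,p')$. By Janson's inequality and a union bound, with high probability every set of at least $\sqrt n$ vertices contains a clique of $G_1$ of size $Qb$. Fix such a $G_1$. Choose disjoint cliques $B_1,\dots,B_m$ of this size that cover all but at most $\sqrt n$ vertices, and identify each of them with the vertex set of $\Gamma$. List the first slots of $B_1,\dots,B_m$, then their second slots, and so on, followed by the uncovered vertices.

Given the multiplicities, repeatedly merge two of them as long as their sum is at most $(p-\epsilon)n$. This leaves at most $R=\lceil2/(p-\epsilon)\rceil+1$ numbers. Let the classes be consecutive intervals of our list with these sizes. At most $(n+1)^R$ partitions arise in this way. By Theorem \ref{winning}, it suffices to show that each of them is winning with probability $1-e^{-\Omega(n)}$ over $G_2$. Fix one.

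At most $R$ of the cliques have a slot that meets two classes. Discard these, and call the remaining cliques \emph{blocks}. Regard each of the $O(\sqrt n)$ other vertices as a singleton block, and place the singletons last. Successive slots of a clique start $mb\ge(n-\sqrt n)/Q$ places apart in the list. So, for large $n$, the number $k$ of slots of a block that lie in any one class satisfies
\begin{equation}\label{slots}
k\le(p-\epsilon)Q+3\le p'Q-1 .
\end{equation}
By Lemma \ref{mono}, we may replace $G$ by its subgraph consisting of $G_2$ and all edges inside blocks.

\smallskip
\underline{Step 3: The fixed pivots.} Process the blocks in order. In a nonsingleton block, go through the rounds in order and pivot at every edge of the round, skipping a round if its two slots lie in the same class. A block contains no constraints. Its pivots therefore change only pairs with exactly one end in the block, and links inside blocks are never deleted. So all of these pivots are legal.

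Fix a nonsingleton block $B$ and a vertex $v$ in a later block. When we start to process $B$, the pairs $vz$ with $z\in B$ are still in their initial state. Call $z\in B$ \emph{occupied} if $vz$ is currently a constraint or a link. Initially these events are independent, with probability $1-p'$ in the class of $v$ and probability $p'$ elsewhere. A pivot at $wx$ affects these pairs only if one of $w,x$ is in the class of $v$ and both are occupied. In that case both become unoccupied.

After $\ell$ rounds, the state of $z$ depends only on the initial states of vertices reachable from $z$ by at most $\ell$ edges from those rounds. By the girth of $\Gamma$, the two ends of an edge have independent states just before its round. It follows inductively that the probability of being occupied depends only on the slot. Call this probability $h_i$ for a slot $i$ in the class of $v$, and $g_j$ for any other slot $j$. A round between $i$ and $j$ makes the change
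\[
(h_i,g_j)\longmapsto(h_i-h_ig_j,\ g_j-h_ig_j),
\]
and rounds of other types change nothing. Hence, by \eqref{slots}, at all times
\[
\sum_j g_j-\sum_i h_i=p'(Q-k)-(1-p')k=p'Q-k\ge1 .
\]
Some $g_j$ is therefore at least $1/Q$ at the end, and so at all earlier times. Consequently every $h_i$ is at most $(1-1/Q)^\tau$ after $\tau$ sweeps. During the next sweep, each $g_j$ is multiplied by at most $Q$ factors of the form $1-h_i$, and each factor is at least $\max\{p',1-(1-1/Q)^\tau\}$. After all $T$ sweeps we thus have
\begin{equation}\label{hg}
h_i\le\eta\quad\text{for all }i,\qquad g_j\ge g\quad\text{for all }j .
\end{equation}

\smallskip
\underline{Step 4: Concentration.} Say that a constraint or link between two blocks \emph{survives} if it is present just after the earlier of the two blocks has been processed. Survival depends only on the edges of $G_2$ between those two blocks.

By \eqref{hg}, the expected number of surviving constraints at a vertex is at most $\eta n+O(\sqrt n)$, where the error term accounts for pairs of singletons. Next let $u$ and $v$ be in the same class. For large $n$, at least $(1-p)n$ vertices $z$ lie outside this class and outside the blocks of $u$ and $v$. Each of $uz$ and $vz$ is a surviving link with probability at least $g$. These events are increasing in $G_2$ by Lemma \ref{mono}, so by Harris's inequality both occur with probability at least $g^2$. The expected number of $z$ for which both occur is thus at least $4\sigma n$.

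Each of these counts is a sum, over the other blocks, of independent random variables bounded by $Qb$. By Hoeffding's inequality, the following hold with probability $1-e^{-\Omega(n)}$:
\begin{itemize}
\item every vertex lies in at most $2\eta n$ surviving constraints;
\item any two vertices of the same class have surviving links to at least $2\sigma n$ common vertices.
\end{itemize}

\smallskip
\underline{Step 5: The remaining constraints.} A surviving link $vx$, with $x$ in the later block, may still be deleted when that block is processed. It is then deleted together with a surviving constraint $vw$, where $w$ is one of the at most $TQ$ neighbors of $x$ in $\Gamma$. So a vertex loses at most $2\eta n$ surviving links in the role of $v$, and at most $2TQ\eta n$ in the role of $x$. By \eqref{eta}, its total loss is at most $\sigma n/2$.

After all blocks have been processed, the hypotheses of Proposition \ref{finish} therefore hold with $s=\sigma n$ and $h=2\eta n$; the inequality $s^2\ge 40nh$ is the second part of \eqref{eta}. Hence the partition is winning.
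\end{proof}

\begin{cor}\label{corrandom}
Fix $0<p<1$. With high probability, the least number $k$ of distinct eigenvalues of a matrix in $\mptn(G(n,p))$ with the SSP satisfies
\[
1/p\le k\le\lfloor1/p\rfloor+1 .
\]
In particular, with high probability $q(G(n,p))\le\lfloor1/p\rfloor+1$, and $q(G(n,p))=2$ if $p>1/2$. Almost every graph has $q(G)\le3$.
\end{cor}

\begin{proof}
For the upper bound, apply Theorem \ref{thmrandom} to $\lfloor1/p\rfloor+1$ values with multiplicities as equal as possible. For the lower bound, Theorem \ref{edgebound} and convexity give $|E(G)|\ge n^2/(2k)-n/2$, whereas $|E(G)|=(p+o(1))n^2/2$ with high probability. The last statement is the case $p=1/2$.
\end{proof}

\begin{rem}
The lower bound concerns only matrices with the SSP. We do not decide whether $q(G(n,p))>2$ for $p<1/2$, nor what proportion of all graphs have $q(G)=2$.
\end{rem}

\section{The Quadratic Liberation Lemma and the Pivot Lemma}\label{stools}

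We now prove the general results used above. The expansion in the first proof is the usual second-order formula for perturbing a multiple eigenvalue \cite{Kato}.

\begin{lem}[Quadratic Liberation Lemma]\label{QLL}
Let the classes be the level sets of $\lam:V\to\R$. If the initial position of $G$ is solvable, then $G$ realizes $\{\lam_v:v\in V\}$ with the SSP.
\end{lem}

\begin{proof}
Let $D=\operatorname{diag}(\lam_v)$, and let $\mathcal C$ be the space of symmetric matrices $C$ with $C_{uv}=0$ whenever $\lam_u=\lam_v$. For $C\in\mathcal C$, define a skew-symmetric matrix $K$ by $K_{uv}=C_{uv}/(\lam_u-\lam_v)$ if $\lam_u\ne\lam_v$, and $K_{uv}=0$ otherwise. Then $DK-KD=C$. The symmetric matrix
\[
A(C)=e^{-K}De^{K}=D+C+\tfrac12(CK-KC)+O(\|C\|^3)
\]
has the same spectrum as $D$. For distinct $u,v$ in the same class,
\[
\tfrac12(CK-KC)_{uv}=\frac12\sum_{x:\,\lam_x\ne\lam_u}C_{ux}C_{xv}\left(\frac1{\lam_x-\lam_v}-\frac1{\lam_u-\lam_x}\right)=\sum_{x:\,\lam_x\ne\lam_u}\frac{C_{ux}C_{vx}}{\lam_x-\lam_u}.
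\]
When $C$ is supported on the links, this is $f_{uv}(C)$.

For $u\ne v$ define
\[
F_{uv}(t,C)=\begin{cases}t^{-1}A(tC)_{uv}&\text{if }\lam_u\ne\lam_v,\\ t^{-2}A(tC)_{uv}&\text{if }\lam_u=\lam_v.\end{cases}
\]
These functions extend analytically to $t=0$. There $F_{uv}$ equals $C_{uv}$ in the first case and the quadratic form above in the second.

Let $C_0$ satisfy (S1)--(S3), and extend it by zeros to an element of $\mathcal C$. By (S1) and (S2), $F_{uv}(0,C_0)=0$ exactly when $uv$ is a nonedge. The functions $F_{uv}(0,\cdot)$ indexed by the nonedges have independent gradients at $C_0$. Indeed, those for nonedges between classes are the coordinates other than the links, and by (S3) the others have independent gradients in the link coordinates.

By the Implicit Function Theorem, for small $t>0$ there is a $C_t$, tending to $C_0$ as $t\to0$, with $F_{uv}(t,C_t)=0$ for all nonedges $uv$. By continuity, the other $F_{uv}$ remain nonzero and the gradients remain independent. Hence $A=A(tC_t)$ lies in $\mptn(G)$, and the map $C\mapsto(A(C)_{uv})_{uv\in E(\Gc)}$ has surjective differential at $tC_t$. Every matrix $A(C)$ is orthogonally similar to $A$, so each directional derivative of $A(C)$ at $tC_t$ has the form $AK'-K'A$ with $K'$ skew-symmetric. By Theorem \ref{criterion}, $A$ has the SSP.
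\end{proof}

\begin{lem}[Pivot Lemma]\label{pivotlem}
Let the classes be the level sets of $\lam$, and let $(\cA',\cE')$ be obtained from $(\cA,\cE)$ by a pivot. If $(\cA',\cE')$ is solvable, then so is $(\cA,\cE)$.
\end{lem}

\begin{proof}
Let the pivot be at $wx$. Write $f_{uv}$ and $f'_{uv}$ for the forms \eqref{quadric} of the old and new positions, and let $C'$ satisfy (S1)--(S3) for the new one. Each deleted constraint $e$ is deleted together with a link $e^*$, where $(wv)^*=vx$ and $(xv)^*=vw$. The map $e\mapsto e^*$ is a bijection from $\cE\setminus\cE'$ to $\cA\setminus\cA'$. For $\tau\ne0$, substitute
\[
C_{wx}=\frac1\tau,\qquad C_{e^*}=\tau Z_e\quad(e\in\cE\setminus\cE'),\qquad C_\ell=Y_\ell\quad(\ell\in\cA'\setminus\{wx\}).
\]
Let $Y_0$ be the restriction of $C'$ to $\cA'\setminus\{wx\}$.

The variable $C_{wx}$ occurs only in the forms $f_{wv}$ with $vx\in\cA$ and $f_{xv}$ with $vw\in\cA$. Thus a pair $e$ inside a class is of one of three types. Below, $O(\tau)$ denotes $\tau$ times a polynomial in $\tau$, $Y$, and $Z$.
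\begin{enumerate}
\item If $C_{wx}$ does not occur in $f_e$, then $f_e=f'_e(Y)+O(\tau)$. By the definition of a pivot, every $e\in\cE'$ has this type, and no $e\in\cE\setminus\cE'$ does.
\item If $e\in\cE\setminus\cE'$, then $f_e=\pm Z_e/(\lam_x-\lam_w)+f'_e(Y)+O(\tau)$. Here $f'_e$ does not involve the link $wx$, because $e^*\notin\cA'$.
\item Otherwise $e\notin\cE$ and $C_{wx}$ occurs in $f_e$. Then $\tau f_e=\pm Y_\ell/(\lam_x-\lam_w)+O(\tau)$ for some $\ell\in\cA'\setminus\{wx\}$.
\end{enumerate}

In particular, the equations $f_e=0$ for $e\in\cE$ are polynomial in $(\tau,Y,Z)$. At $\tau=0$ they have a solution $(Y_0,Z_0)$, where $Z_0$ is determined by the equations of the second type. No coordinate of $Z_0$ is zero, since (S2) gives $f'_e(Y_0)\ne0$ for $e\in\cE\setminus\cE'$.

The Jacobian with respect to $(Y,Z)$ at this solution is block triangular. One diagonal block consists of the gradients of the $f'_e$ with $e\in\cE'$. These are independent by (S3), as they do not involve the link $wx$. The other diagonal block is an invertible diagonal matrix. So for small $\tau\ne0$ there is a solution near $(Y_0,Z_0)$ at which the Jacobian has full row rank.

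The corresponding $C$ satisfies (S1) and (S3). It also satisfies (S2). Indeed, if $e\notin\cE$ is of the first type, then $f_e\to f'_e(Y_0)\ne0$ as $\tau\to0$, and if $e$ is of the third type, then $|f_e|\to\infty$.
\end{proof}

Extra links and missing constraints can only help.

\begin{lem}\label{mono}
Let $(\cA,\cE)$ and $(\cA^*,\cE^*)$ be positions, possibly for different partitions, with $\cA\subseteq\cA^*$ and $\cE\supseteq\cE^*$. These inclusions still hold after both positions are pivoted at a link of $\cA$. Consequently, if a partition is winning for $G$, then every refinement of it is winning for every supergraph of $G$ on $V$.
\end{lem}

\begin{proof}
Let the pivot be at $wx$. If $wv\in\cE^*$ is not deleted from $\cE^*$, then $vx\notin\cA^*$. Hence $vx\notin\cA$, and $wv$ is not deleted from $\cE$. If $vx\in\cA$ is not deleted from $\cA$, then $wv\notin\cE$. Hence $wv\notin\cE^*$, and $vx$ is not deleted from $\cA^*$. The same holds with $w$ and $x$ exchanged.

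Refining the partition or adding edges enlarges the initial set of links and shrinks the initial set of constraints. So the same pivots lead to a final position.
\end{proof}

\begin{thm}\label{winning}
Suppose that a partition is winning for $G$, and that $\lam:V\to\R$ satisfies $\lam_u\ne\lam_v$ whenever $u$ and $v$ lie in different classes. Then $G$ realizes $\{\lam_v:v\in V\}$ with the SSP.
\end{thm}

\begin{proof}
The level sets of $\lam$ refine the partition, so by Lemma \ref{mono} they form a winning partition. In a final position there are no constraints and no $f_{uv}$ is the zero polynomial, so a generic $C$ satisfies (S1)--(S3). Repeated use of Lemma \ref{pivotlem} shows that the initial position is solvable, and Lemma \ref{QLL} completes the proof.
\end{proof}

\end{document}
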